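\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{com}{Comment}

\newcommand{\C}{{\bf C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{Multipliers and critical values:\\ a short proof of Levin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin's formula expresses the derivatives of the multiplier of a periodic
orbit with respect to the critical values through the Ruelle operator.
It was proved by quasiconformal deformations. We deduce it from Liouville's
theorem and the fact that $f\circ h$ and $h\circ f$ have the same multipliers.
One argument covers polynomials and rational maps, critical points of any
multiplicity, infinite critical values and superattracting orbits.
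We include the construction of the local coordinates, the case of multiplier
one, and the application to non-repelling orbits.
\end{abstract}

\section{Introduction}

By a theorem of Douady, Hubbard and Sullivan, the multiplier is a conformal
coordinate on each hyperbolic component of the Mandelbrot set
(see~\cite{CG}). Levin~\cite{L2} found a local version of this theorem for
polynomials and rational maps of any degree, which allows neutral orbits as
well. He derived it from an explicit identity, and the purpose of this paper
is to give a short proof of that identity.

Let $f$ be a rational map of degree $d\ge 2$, normalized at $\infty$ as in
Sect.~\ref{spaces}. Its {\it Ruelle operator} is
$$T\psi(z)=\sum_{f(a)=z}\frac{\psi(a)}{f'(a)^2}.$$
Let $O\subset\C$ be a periodic orbit of exact period $n$ and multiplier
$\rho\ne1$, and put
\begin{equation}\label{B}
B(z)=B_O(z)=\sum_{b\in O}\left(\frac{\rho}{(z-b)^2}
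+\frac{(f^n)''(b)}{1-\rho}\,\frac1{z-b}\right).
\end{equation}
On the space of nearby maps with the same critical multiplicities, the finite
critical values $v_1,\dots,v_p$ are part of a natural coordinate system.
Levin's formula is
\begin{equation}\label{intro}
B(z)-TB(z)=\sum_{j=1}^p\frac{\partial\rho}{\partial v_j}\,\frac1{z-v_j}.
\end{equation}

\begin{com}
For unicritical polynomials, (\ref{intro}) was obtained in~\cite{L1} by a
formal calculation. The only proof of the general case known to us is that
of~\cite{L2}. There the map is joined by a path to a hyperbolic one for which
$O$ is attracting. Tangent vectors are then realized by quasiconformal
conjugacies, and $B-TB$ is integrated against invariant Beltrami forms.
Rational maps require in addition a study of singular integrals at $\infty$
and two passages to the limit, for multiple critical points and for infinite
critical values.

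Independently, Epstein~\cite{E2} developed a coordinate-free approach to
transversality, based on his deformation spaces. By the account
in~\cite[Sect.~1]{LSS2}, on which we rely, it gives the independence of a
maximal collection of non-repelling multipliers other than $0$ and $1$ when
all critical points are simple.
\end{com}

Our proof rests on an interpretation of $B$. Put $\xi_a(w)=1/(a-w)$. Then
{\it $B(a)$ is the speed of the multiplier in the family
$f\circ({\rm id}+t\xi_a)$}. By conjugacy, it is also the speed of the
multiplier in the family $({\rm id}+t\xi_a)\circ f$. So each of the
infinitesimal perturbations $f'\xi_a$ and $\xi_a\circ f$ changes $\rho$ at the
rate $B(a)$. Now move every $v_j$ with the speed $1/(z-v_j)$. By Liouville's
theorem, the resulting perturbation of $f$ is
\begin{equation}\label{kernel}
\dot f=\xi_z\circ f-\sum_{f(a)=z}\frac{f'\,\xi_a}{f'(a)^2}.
\end{equation}
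The first term changes $\rho$ at the rate $B(z)$, and the sum changes it at
the rate $TB(z)$. This is~(\ref{intro}). The argument takes place at the given
map $f$ and needs no information on its global dynamics.

\begin{com}
The map ${\rm id}+t\xi_a$ is Schiffer's interior variation~\cite{S}.
Identity~(\ref{kernel}) is a rearrangement of Levin's formula for the action
of $T$ on Cauchy kernels. For that formula and for Lemma~\ref{crit} below,
see~\cite[Sects.~2.3--2.4]{L3}, where they are applied to summable critical
orbits. Pairing the vector field $\dot f/f'$ with a quadratic differential by
residues is an idea from the work of Epstein and of Buff and
Epstein~\cite{E2},~\cite{BE}. What we add is the above reading of $B$ by pre-
and postcomposition (Lemma~\ref{mult}), which makes~(\ref{intro}) an immediate
consequence of~(\ref{kernel}). None of the results of these papers is assumed
below.
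\end{com}

The results are stated in Sect.~\ref{results}. The formula is proved in
Sect.~\ref{proof1}, and the application to non-repelling orbits in
Sect.~\ref{proof2}. Throughout, $f_t$ is a holomorphic family with $f_0=f$,
a dot means $\partial/\partial t$ at $t=0$, and a prime means the derivative in
the dynamical variable.

\section{Formulation of main results}\label{results}

\subsection{Spaces and local coordinates}\label{spaces}

We treat two cases together. In the {\it polynomial case}, $X\cong\C^{d-1}$ is
the space of monic centered polynomials of degree $d$. In the {\it rational
case}, $X$ consists of the maps
$$\sigma z+m+\frac{P(z)}{Q(z)},\qquad\sigma\ne0,$$
with $P,Q$ coprime, $Q$ monic of degree $d-1$, and $\deg P\le d-2$.
The coefficients identify it with an open subset of $\C^{2d}$. Every rational
map of degree $d$ has a fixed point with non-zero multiplier, and so is
conjugate to a map of this form. In the polynomial case, all mention of
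$\sigma$ and $m$ below is to be omitted.

Fix $f\in X$. Let $c_1,\dots,c_{p'}$ be its distinct critical points in $\C$,
multiple poles included, and let $m_j+1$ be the local degree at $c_j$. The sum
of the multiplicities $m_j$ is $d-1$ in the polynomial case and $2d-2$ in the
rational case. Number the points so that $v_j=f(c_j)$ is finite exactly for
$j\le p$. The values $v_j$ need not be distinct. Put
$$\iota_j(z)=z\quad(j\le p),\qquad\iota_j(z)=1/z\quad(j>p),\qquad
\phi_j=\iota_j\circ f.$$
Thus $\phi_j$ is holomorphic at $c_j$, and $\phi_j'$ has a zero of order $m_j$
there.

Let $\Lambda$ be the set of $g\in X$ close to $f$ which have, for every $j$, a
critical point $c_j(g)$ of multiplicity $m_j$ close to $c_j$. This is a
neighborhood of $f$ in the space called $\Pi_{d,\bar p}$ or
$\Lambda_{d,\bar p'}$ in~\cite{L2}. Put $v_j(g)=g(c_j(g))$ and
$y_j=\iota_j\circ v_j$, so that $y_j=v_j$ for $j\le p$ and $y_j=1/v_j$ for
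$j>p$.

\begin{prop}[cf.\ {\cite[Propositions 1 and 3]{L2}}]\label{local}
Near $f$, the set $\Lambda$ is a complex submanifold of $X$, the functions
$c_j(g)$ are holomorphic on it, and $(\sigma,m,y_1,\dots,y_{p'})$ is a
holomorphic coordinate system.
\end{prop}

Partial derivatives are taken in these coordinates. Let $V_1,\dots,V_q$ be the
distinct finite critical values of $f$. On the submanifold where equal
critical values stay equal, the derivative with respect to $V_k$ is
\begin{equation}\label{vV}
\frac{\partial^V}{\partial V_k}=\sum_{j:\,v_j=V_k}\frac{\partial}{\partial v_j}.
\end{equation}

\subsection{The main formula}

A periodic orbit with $\rho\ne1$ persists under perturbation, so that $\rho$
is a holomorphic function on $\Lambda$ near $f$.

\begin{theo}[cf.\ {\cite[Theorems 1 and 5]{L2}}]\label{main}
Let $O\subset\C$ be a periodic orbit of $f\in X$ of exact period $n$ and
multiplier $\rho\ne1$, and let $B=B_O$. Then
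\begin{equation}\label{formula}
B(z)-TB(z)=\sum_{j=1}^p\frac{\partial\rho}{\partial v_j}\,\frac1{z-v_j}
=\sum_{k=1}^q\frac{\partial^V\rho}{\partial V_k}\,\frac1{z-V_k}.
\end{equation}
For $1\le j\le p'$,
\begin{equation}\label{dy}
\frac{\partial\rho}{\partial y_j}=-\Res_{c_j}\frac{B}{\phi_j'}+
\begin{cases}0,&c_j\notin O,\\ (f^n)''(v_j),&c_j\in O.\end{cases}
\end{equation}
In the rational case, if $B(z)=\Gamma_1/z+\Gamma_2/z^2+\cdots$ at $\infty$,
then
\begin{equation}\label{dsigma}
\frac{\partial\rho}{\partial m}=\frac{\Gamma_1}{\sigma},\qquad
\frac{\partial\rho}{\partial\sigma}=\frac{\Gamma_2}{\sigma}.
\end{equation}
\end{theo}

\begin{com}
Formula~(\ref{dy}) corrects two details in the arXiv text of~\cite{L2}.
Neither affects~(\ref{formula}). First, the term for $c_j\in O$ is absent
there. It is needed: for the fixed point $0$ of $z^2$, continued in the family
$z^2+v$, we have $\rho=1-\sqrt{1-4v}$ and $\partial\rho/\partial v=2$ at
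$v=0$, whereas $B/f'=1/z^2$ has zero residue. Second, for $j>p$ the formula is
stated there with the opposite sign. The calculation in~\cite[Sect.~10]{L2}
ends with the residue of $f^2B/f'=-B/(1/f)'$, which agrees with~(\ref{dy}).
\end{com}

\subsection{Cusps}

Suppose that $O$ has multiplier $1$. For each coordinate $x$ on $\Lambda$, put
$$\hat B(z)=\sum_{b\in O}\frac{(f^n)''(b)}{z-b},\qquad
\frac{\hat\partial\rho}{\partial x}=
\sum_{b\in O}\frac{(f^n)''(b)}{f'(b)}\,\frac{\partial f}{\partial x}(b).$$

\begin{prop}[cf.\ {\cite[Propositions 2 and 4]{L2}}]\label{cusp}
Formulae {\rm(\ref{formula})--(\ref{dsigma})} hold with $\hat B$ and
$\hat\partial$ in place of $B$ and $\partial$. If $g_i\to f$ in $\Lambda$, and
$g_i$ has an orbit $O_i$ of period $n$ and multiplier $\rho_i\ne1$ with
$O_i\to O$, then
$$(1-\rho_i)\frac{\partial\rho_i}{\partial x}\longrightarrow
\frac{\hat\partial\rho}{\partial x}.$$
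\end{prop}

\subsection{Multipliers as local coordinates}

\begin{theo}[cf.\ {\cite[Theorems 2 and 6]{L2}}]\label{rank}
Let $O_1,\dots,O_r\subset\C$ be distinct periodic orbits of $f$, with periods
$n_i$ and multipliers $|\rho_i|\le1$. If $\rho_i=1$, assume that
$(f^{n_i})''\ne0$ on $O_i$. If $\rho_i=0$, assume that $O_i$ contains exactly
one critical point, counted with multiplicity. Let ${\bf O}$ be the
$r\times q$ matrix $(\partial^V\rho_i/\partial V_k)$, where $\partial$ means
$\hat\partial$ whenever $\rho_i=1$.

In the polynomial case, ${\bf O}$ has rank $r$. In the rational case, each of
the following matrices has rank $r$:
\begin{itemize}
\item[\rm(a)] for $\sigma\ne1$, $m=0$: the matrix ${\bf O}$ with any one column
for which $V_k\ne0$ replaced by $(\partial\rho_i/\partial\sigma)$;
\item[\rm(b)] for $\sigma\ne1$, $m=0$, $|\sigma|\ge1$: the matrix ${\bf O}$ with
any one column for which $V_k\ne0$ deleted;
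\item[\rm(c)] for $\sigma=1$, $m\ne0$: the matrix ${\bf O}$ with any one column
deleted;
\item[\rm(d)] for $\sigma=1$, $m=0$: the matrix ${\bf O}$ with any two columns
deleted.
\end{itemize}
\end{theo}

If no $\rho_i$ equals $1$, the Inverse Function Theorem then allows one to use
$\rho_1,\dots,\rho_r$ in place of $r$ of the coordinates which label the
columns.

\section{Theorem~\ref{main}}\label{proof1}

\subsection{Proof of Proposition~\ref{local}}

\begin{lem}\label{eta}
Let $f_t\in X$ and $\dot\sigma=\dot m=0$. Then the rational function
$\eta=\dot f/f'$ vanishes at $\infty$ and has no poles outside
$\{c_1,\dots,c_{p'}\}$. Also $\eta=\dot\phi_j/\phi_j'$ for every $j$.
\end{lem}

\begin{proof}
The quotient $\dot f/f'$ does not change when $f_t$ is replaced by $1/f_t$.
At a non-critical point of $\C$, one of $f$, $1/f$ is holomorphic with non-zero
derivative, so $\eta$ is holomorphic there. At $\infty$, in the rational case
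$\dot f\to0$ and $f'\to\sigma$. In the polynomial case
$\deg\dot f\le d-2<\deg f'$.
\end{proof}

Near the point $(f,c_1,\dots,c_{p'})$ of $X\times\C^{p'}$, consider the map
$$\Phi(g,x_1,\dots,x_{p'})=\Big(\sigma(g),\ m(g),\
\big((\iota_j\circ g)^{(i)}(x_j)\big)_{1\le j\le p',\ 0\le i\le m_j}\Big).$$
Its source and target have the same dimension. Take a tangent vector in the
kernel of its derivative. Then $\dot\sigma=\dot m=0$, and
$\dot\phi_j+\dot x_j\phi_j'$ vanishes at $c_j$ to order at least $m_j+1$.
Dividing by $\phi_j'$, we see that $\eta+\dot x_j$ is holomorphic and zero at
$c_j$. By Lemma~\ref{eta} and Liouville's theorem, $\eta=0$. Hence
$\dot x_j=0$ and $\dot f=0$, so the vector is zero. (In the rational case,
$\dot PQ=P\dot Q$ forces $\dot Q=\dot P=0$, since $P,Q$ are coprime and
$\deg\dot Q<\deg Q$.)

Thus $\Phi$ is locally biholomorphic. The common zero set $Z$ of its components
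with $i\ge1$ is therefore a manifold, and the remaining components are
coordinates on $Z$. On $Z$, the point $x_j$ is the simple zero of
$(\iota_j\circ g)^{(m_j)}$ near $c_j$, and this zero is a holomorphic function
of $g\in X$. So the projection $(g,x)\mapsto g$ embeds $Z$ in $X$, with image
$\Lambda$. \qed

\begin{com}
Essentially the same map $\Phi$ is used in the elementary proof
in~\cite[Sect.~2]{LSS1}, which follows an idea of Douady and Sentenac. There
the derivative is shown to be onto by polynomial interpolation.
\end{com}

\subsection{Speed of the critical values and of the multiplier}

\begin{lem}\label{crit}
If $f_t\in\Lambda$, then $\dot f/f'-\dot y_j/\phi_j'$ is holomorphic at $c_j$.
\end{lem}

\begin{proof}
Write $\iota_j\circ f_t(w)=y_j(t)+(w-c_j(t))^{m_j+1}H(t,w)$ with $H$
holomorphic. Differentiation in $t$ shows that $\dot\phi_j-\dot y_j$ vanishes
at $c_j$ to order at least $m_j$. Divide by $\phi_j'$.
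\end{proof}

By a {\it germ along $O$} we mean a holomorphic function on a union of small
disjoint disks about the points of $O$. Its restrictions to different disks
are unrelated.

\begin{lem}\label{mult}
Let $\rho\ne1$. There is a linear functional $D$ on germs along $O$ such that
$\dot\rho=D(\dot f)$ for every holomorphic family $f_t$ defined near $O$. For
every germ $\xi$,
\begin{equation}\label{key}
D(\xi\circ f)=D(f'\xi)=\sum_{b\in O}\Res_b(B\xi).
\end{equation}
In particular, for $\xi_a(w)=1/(a-w)$ with $a\notin O$,
\begin{equation}\label{keya}
D(\xi_a\circ f)=D(f'\xi_a)=B(a).
\end{equation}
\end{lem}

\begin{proof}
Put $F_t=f_t^n$ and $F=F_0$. Any $b\in O$ continues to a fixed point $b(t)$ of
$F_t$, and $\dot b=\dot F(b)/(1-\rho)$. Differentiating
$\rho(t)=F_t'(b(t))$ gives the standard formula
\begin{equation}\label{rhodot}
\dot\rho=\dot F'(b)+\frac{F''(b)}{1-\rho}\,\dot F(b).
\end{equation}
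By the chain rule, $\dot F$ is a linear function of $\dot f$. This defines
$D$, which may be computed at any $b\in O$.

Let $h_t={\rm id}+t\xi$. Near $O$, the map $h_t$ conjugates $f\circ h_t$ to
$h_t\circ f$. These two families therefore have the same multiplier, and
$D(f'\xi)=D(\xi\circ f)$.

For the second equality in~(\ref{key}) we may assume, by linearity, that $\xi$
vanishes near all points of $O$ except one, say $b$. Then
$(f\circ h_t)^n=F\circ h_t$ near $b$. So $\dot F=F'\xi$,
and~(\ref{rhodot}) gives
\begin{align*}
D(f'\xi)&=\rho\,\xi'(b)+F''(b)\xi(b)+\frac{F''(b)}{1-\rho}\,\rho\,\xi(b)\\
&=\rho\,\xi'(b)+\frac{F''(b)}{1-\rho}\,\xi(b)=\Res_b(B\xi).
\end{align*}
Finally, $\xi_a(b)=1/(a-b)$ and $\xi_a'(b)=1/(a-b)^2$, which
gives~(\ref{keya}).
\end{proof}

\subsection{Concluding argument}\label{concl}

\paragraph{The identity.}
Let $z\in\C\setminus O$ be a regular value of $f$. Its preimages lie in
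$\C\setminus O$. By Proposition~\ref{local} there is a family $f_t\in\Lambda$
with $\dot v_j=1/(z-v_j)$ for $j\le p$ and all other coordinates constant.
Consider the rational function of $w$
$$\zeta(w)=\frac1{f'(w)\,(z-f(w))}-\frac{\dot f(w)}{f'(w)}.$$
By Lemmas~\ref{eta} and~\ref{crit}:
\begin{itemize}
\item at $c_j$ with $j\le p$, both terms have the same principal part as
$1/(f'(w)(z-v_j))$, because $f-v_j$ vanishes there to order $m_j+1$;
\item at the finite poles of $f$, both terms are holomorphic, because
$\dot y_j=0$ for $j>p$;
\item at $\infty$, both terms vanish.
\end{itemize}
So the only poles of $\zeta$ are the points $a\in f^{-1}(z)$, and the principal
part at $a$ is $\xi_a/f'(a)^2$. By Liouville's theorem, $\zeta$ is the sum of
these principal parts. Multiplying by $f'$, we get
$$\dot f=\xi_z\circ f-\sum_{f(a)=z}\frac{f'\,\xi_a}{f'(a)^2}.$$
Apply $D$ and use~(\ref{keya}):
$$\sum_{j=1}^p\frac{\partial\rho}{\partial v_j}\,\frac1{z-v_j}=D(\dot f)
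=B(z)-\sum_{f(a)=z}\frac{B(a)}{f'(a)^2}.$$
Together with~(\ref{vV}), this proves~(\ref{formula}).

\paragraph{The derivatives in $m$ and $\sigma$.}
The families $f(w+t)$ and $f(w+tw)$ have constant critical values. In the
first, $\dot f=f'$ and $(\dot\sigma,\dot m)=(0,\sigma)$. In the second,
$\dot f=wf'$ and $(\dot\sigma,\dot m)=(\sigma,0)$. By~(\ref{key}),
$D(f')=\Gamma_1$ and $D(wf')=\Gamma_2$. This proves~(\ref{dsigma}).

\paragraph{The derivatives in $y_j$.}
Move $y_j$ with unit speed and fix the other coordinates. By
Lemmas~\ref{eta} and~\ref{crit}, $\eta=\dot f/f'$ vanishes at $\infty$, and its
only pole is $c_j$, where it has the same principal part as $1/\phi_j'$. Since
$B\eta$ vanishes at $\infty$ to order at least two, its finite residues add up
to zero. If $c_j\notin O$, then~(\ref{key}) gives
$$D(\dot f)=\sum_{b\in O}\Res_b(B\eta)=-\Res_{c_j}(B\eta)
=-\Res_{c_j}\frac B{\phi_j'}.$$
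If $c_j\in O$, then $\rho=0$, $\phi_j=f$ and $\sum_{b\in O}\Res_b(B\eta)=0$.
Let $\chi$ be $1$ near $v_j$ and $0$ near the other points of $O$. Then
$\xi=\eta-(\chi\circ f)/f'$ is holomorphic along $O$, and
$\dot f=\chi\circ f+f'\xi$. By~(\ref{key}),
$$D(\dot f)=\Res_{v_j}B-\Res_{c_j}\frac B{f'},\qquad
\text{where }\Res_{v_j}B=(f^n)''(v_j).$$
This proves~(\ref{dy}) and completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Proposition~\ref{cusp}}

Put $F=f^n$ and $\hat D(u)=\sum_{b\in O}F''(b)u(b)/f'(b)$, so that
$\hat\partial\rho/\partial x=\hat D(\partial f/\partial x)$. Differentiate
$F\circ f=f\circ F$ twice at $b\in O$. Since $F'=1$ on $O$, we get
$F''(f(b))=F''(b)/f'(b)$. Hence
$$\hat D(\xi\circ f)=\hat D(f'\xi)=\sum_{b\in O}\Res_b(\hat B\xi).$$
Section~\ref{concl} uses only this property and the linearity of $D$, so it
applies to $\hat D$ and $\hat B$.

For the limit, let $\eta_i$ be the value of $(\partial g/\partial x)/g'$ at
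$g=g_i$. As $f'\ne0$ on $O$, the functions $\eta_i$ converge uniformly near $O$
to $(\partial f/\partial x)/f'$. By~(\ref{key}),
$$(1-\rho_i)\frac{\partial\rho_i}{\partial x}=\sum_{b\in O_i}
\Big(\rho_i(1-\rho_i)\,\eta_i'(b)+(g_i^n)''(b)\,\eta_i(b)\Big),$$
which tends to $\hat D(\partial f/\partial x)$. \qed

\section{Proof of Theorem~\ref{rank}}\label{proof2}

We follow the scheme of~\cite{L2}. A linear relation between the rows produces
a fixed point of $T$, and this is excluded by Thurston's contraction
principle~\cite{DH}, as extended to multiple poles by Epstein~\cite{E1}.

\paragraph{A fixed point of $T$.}
Let $B_i$ be $B_{O_i}$ if $\rho_i\ne1$, and the function $\hat B$ of $O_i$ if
$\rho_i=1$. The hypotheses give $(f^{n_i})''\ne0$ on $O_i$ when
$\rho_i\in\{0,1\}$, so no $B_i$ is zero. Suppose that the rows of the matrix in
question satisfy a non-trivial linear relation with coefficients $\beta_i$. The
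orbits are disjoint, so $\psi=\sum\beta_iB_i\ne0$. By~(\ref{formula}) and
Proposition~\ref{cusp},
$$\psi-T\psi=\sum_{k=1}^q\frac{L_k}{z-V_k},\qquad
L_k=\sum_i\beta_i\frac{\partial^V\rho_i}{\partial V_k},$$
and $L_k=0$ for every column of ${\bf O}$ which was kept. In the polynomial
case this already says that $T\psi=\psi$.

In the rational case, write $\psi=M_1/z+M_2/z^2+\cdots$ at $\infty$. The
families $f+t$ and $f+tf$ have $\dot f=\xi\circ f$ with $\xi=1$ and $\xi=w$
respectively. Compute $D(\dot f)$ (or $\hat D(\dot f)$) for each orbit, once
by~(\ref{key}) and once in coordinates using~(\ref{dsigma}). Summing with the
weights $\beta_i$, we get
\begin{equation}\label{rel}
M_1=\frac{M_1}\sigma+\sum_kL_k,\qquad
M_2=M_2+\frac{mM_1}\sigma+\sum_kL_kV_k.
\end{equation}
In cases (a) and (b), the second relation shows that the remaining $L_k$ is
zero, and then the first gives $M_1=0$. In case (a), the new column also gives
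$M_2=0$, by~(\ref{dsigma}). In case (c), the first relation shows that the
remaining $L_k$ is zero, and then the second gives $M_1=0$. In case (d), the
two remaining coefficients satisfy $L_k+L_l=L_kV_k+L_lV_l=0$, so both vanish.
Thus $T\psi=\psi$ in all cases.

\paragraph{Contraction.}
Let $G=f^N$, where $N$ is a common multiple of the periods. The Ruelle operator
of $G$ is $T^N$, so
\begin{equation}\label{tri}
|\psi(z)|=\Big|\sum_{G(a)=z}\frac{\psi(a)}{G'(a)^2}\Big|
\le\sum_{G(a)=z}\frac{|\psi(a)|}{|G'(a)|^2}=:S(z).
\end{equation}
Put $K_\varepsilon=\{z:|z|\le1/\varepsilon,\
\dist(z,\bigcup O_i)\ge\varepsilon\}$ and
$E_\varepsilon=G^{-1}(K_\varepsilon)\setminus K_\varepsilon$. Integrating with
respect to area and changing variables, we have
\begin{equation}\label{mass}
0\le\int_{K_\varepsilon}(S-|\psi|)
=\int_{G^{-1}(K_\varepsilon)}|\psi|-\int_{K_\varepsilon}|\psi|
\le\int_{E_\varepsilon}|\psi|.
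\end{equation}
We claim that the last integral tends to $0$ with $\varepsilon$. At
$b\in\bigcup O_i$ we have $|G'(b)|\le1$. So the part of $E_\varepsilon$ near $b$
lies in an annulus $\varepsilon-C\varepsilon^2\le|z-b|<\varepsilon$. Its area is
$O(\varepsilon^3)$, and $\psi=O(\varepsilon^{-2})$ on it. The part of
$E_\varepsilon$ in $|z|>1/\varepsilon$ is empty in the polynomial case. In case
(a), $\psi=O(z^{-3})$ is integrable at $\infty$. In cases (b) and (c),
$|G(z)|\ge|z|-C$, so this part has area $O(1/\varepsilon)$, while
$\psi=O(\varepsilon^2)$ on it. In case (d), $|G(z)|\ge|z|-C/|z|$, so it has area
$O(1)$, while $\psi=O(\varepsilon)$. The claim follows.

By~(\ref{mass}), equality holds in~(\ref{tri}) almost everywhere. So each
summand $\psi(a)/G'(a)^2$ is a real multiple of the sum $\psi(G(a))$. A rational
function which is real almost everywhere is constant, and summing over the
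$d^N$ preimages shows that the constant is $d^{-N}$. Therefore
$$(\psi\circ G)\,(G')^2=d^N\psi.$$
Let $b\in O_i$ be a pole of $\psi$, of order $s\in\{1,2\}$. If $G'(b)\ne0$,
the leading coefficients at $b$ give $G'(b)^{2-s}=d^N>1$, contrary to
$|G'(b)|\le1$. If $G'(b)=0$, then $\rho_i=0$, and $s=1$ by~(\ref{B}). With
$e\ge2$ the local degree of $G$ at $b$, the left-hand side has order
$-e+2(e-1)\ge0$ at $b$, while the right-hand side has a pole. This
contradiction proves Theorem~\ref{rank}. \qed

\end{document}
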